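\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A B\'ezout theorem in large codimension]
{A B\'ezout theorem for varieties of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

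\begin{document}

\subjclass[2020]{Primary 14C17, Secondary 14N05, 14L24, 13C14}
\keywords{Improper intersection, semistability, lim Ulrich sheaf, incidence}

\begin{abstract}
Two subvarieties of $\PP^n$ of dimensions $a,b$ and degrees $d_1,d_2$ have at
most $d_1d_2$ isolated common points, however large $n$ is. We prove that all
but $(a+1)(b+1)d_1d_2/(n+1)$ of these points lie in one hyperplane. The same
number bounds all of them if either variety, or the set of points, is
semistable. The varieties may be reducible and the characteristic is arbitrary.
The second bound is attained whenever $(a+1)(b+1)$ divides $n+1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be closed subsets of $\PP^n$, of pure dimensions $a,b$ and of
degrees $d_1,d_2$. When $a+b=n$, one expects them to meet in $d_1d_2$ points.
When $a+b<n$, one expects them to be disjoint, yet the refined B\'ezout theorem
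\cite[\S 12.3]{F} bounds the number of isolated points of $X\cap Y$ only by the
same product $d_1d_2$. In 1986 Diaz \cite{D} drew attention to how little is
known in this range. In projective space his problem is the following.

\begin{question}\label{q1}
How many isolated points can $X\cap Y$ have when $a+b<n$?
\end{question}

Some hypothesis is needed, since everything might take place in a linear
subspace. If $a,b\ge 2$, it does not even help to require that $X$ and $Y$ be
irreducible and nondegenerate: they can still have almost $d_1d_2$ common
points, all in one plane (Example \ref{scrolls}). We therefore study the
problem in this form.

\begin{question}\label{q2}
By what factor, depending on $a$, $b$ and $n$, does the B\'ezout bound improve
if the points, or one of the varieties, are not concentrated in a linear
subspace?
\end{question}

Most earlier work concerns curves. Diaz \cite{D} and Giuffrida \cite{G} found
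the sharp bound $(d_1-1)(d_2-1)+1$ for two irreducible nonplanar curves in
$\PP^3$. Diaz also gave a bound for curves in $\PP^n$, again with leading term
$d_1d_2$. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and
Szpond \cite{CFF} conjecture a bound of about $d_1d_2/2$ for curves in $\PP^4$,
and prove it in many cases. For irreducible varieties of any dimension, a
result of Lazarsfeld (see \cite[\S 12.3]{F}) lowers the B\'ezout bound by the
excess dimension, which leaves the leading term unchanged.

The result closest to ours comes from incidence geometry. Dvir, Garg, Oliveira
and Solymosi \cite{DGOS} used matrix scaling to show that complex lines with
many well distributed pairwise intersections span a space of small dimension.
They proved a similar statement for polynomially parametrized curves. Their
bound grows with the fourth power of the degree of the curves, so it does not
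give an inequality of B\'ezout type.

We answer Question \ref{q2} in all dimensions. A finite set $T\subset\PP^n$ is
\emph{semistable} if every linear subspace $\Lambda$ contains at most
$\frac{\dim\Lambda+1}{n+1}\,\#T$ of its points. For instance, $n+1$ or more
points in linear general position are semistable. Definition \ref{slopes}
extends this notion to any dimension, and every Chow semistable variety
satisfies it.

\begin{theorem}\label{intro}
Let $T$ be the set of isolated points of $X\cap Y$, and put
$$\beta=\frac{(a+1)(b+1)}{n+1}\,d_1d_2 .$$
\begin{itemize}
\item[(a)] Some hyperplane contains all but at most $\beta$ points of $T$.
\item[(b)] If one of $X$, $Y$, $T$ is semistable, then $\#T\le\beta$.
\item[(c)] If $a,b\ge1$ and $(a+1)(b+1)$ divides $n+1$, there are examples of
arbitrarily large degrees in which $X$, $Y$ and $T$ are all semistable and
$\#T=\beta$.
\end{itemize}
\end{theorem}

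In particular, the largest $n$ for which $T$ can be a semistable set of
$d_1d_2$ points is $ab+a+b$. The examples in (c) are reducible. We do not claim
that the constant is optimal for two irreducible curves, and our bound does not
imply the conjecture of \cite{CFF}.

\vskip 2mm
The paper is arranged as follows. Section 2 contains the linear algebra that
governs unions of linear spaces. In section 3 we attach to a cycle a sequence
of $n+1$ slopes. In section 4 we show that in positive characteristic every
variety behaves, up to an arbitrarily small error, like a union of linear
spaces. The tool is the lim Ulrich sheaves of Ma \cite{Ma} and of Iyengar, Ma
and Walker \cite{IMW}. Section 5 proves two inequalities between slopes
(Theorem \ref{main}). They need no semistability hypothesis, they count
components of every dimension, and they imply parts (a) and (b) above. The
examples are also there. In section 6 we extend the theorem of \cite{DGOS} on
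curves to arbitrary varieties, and replace the fourth power of the degree by
the optimal second power. Section 7 lists two problems that remain.

\vskip 2mm
The ground field is algebraically closed, of any characteristic unless we say
otherwise. We fix a vector space $V$ of dimension $n+1\ge2$. We write
$\PP^n=\PP(V)$ for its space of lines and $S=\Sym V^*$ for the coordinate ring.
From now on a \emph{variety} is an irreducible closed subset of $\PP^n$, with
its reduced structure.

\section{Unions of linear spaces}

For unions of linear spaces our problem is elementary. We treat it in a
slightly more general setting, which will later accommodate all varieties.

\begin{definition}
A \emph{system} on $V$ is a subspace $A\subset V\otimes M$, where $M$ is a
finite-dimensional vector space. For a subspace $U\subset V$ we put
$$\varphi_A(U)=\dim\bigl(A\cap(U\otimes M)\bigr).$$
The \emph{product} of two systems $A\subset V\otimes M$ and
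$B\subset V\otimes N$ is the system
$$A*B=(A\otimes N)\cap(B\otimes M)\subset V\otimes M\otimes N .$$
\end{definition}

Subspaces $L_i\subset V$ give the system $A=\bigoplus L_i\otimes m_i$, where
the $m_i$ form a basis of $M$. Then $\varphi_A(U)=\sum\dim(L_i\cap U)$. If $B$
comes in the same way from subspaces $L_j'$, then $A*B$ comes from the
subspaces $L_i\cap L'_j$.

Given a flag $0=U_0\subsetneq\dots\subsetneq U_l=V$, put
$v_j=\dim U_j/U_{j-1}$. Let $A_j$ be the image of $A\cap(U_j\otimes M)$ in
$(U_j/U_{j-1})\otimes M$. It is a system on $U_j/U_{j-1}$, and for
$U_{j-1}\subset U\subset U_j$ we have
\begin{equation}\label{graded}
\varphi_{A_j}(U/U_{j-1})=\varphi_A(U)-\varphi_A(U_{j-1}),
\qquad (A*B)_j\subset A_j*B_j .
\end{equation}
The inclusion holds because $A\otimes N$ meets $U_j\otimes M\otimes N$ in
$(A\cap(U_j\otimes M))\otimes N$, and likewise for $B$.

We use flags of Harder--Narasimhan type. Let $\varphi$ be a positive linear
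combination of functions $\varphi_A$. It takes finitely many values. Starting
from $U_0=0$, choose $U_j\supsetneq U_{j-1}$ so as to maximize
$$s_j=\bigl(\varphi(U_j)-\varphi(U_{j-1})\bigr)/v_j .$$
We call the result a \emph{steepest flag} of $\varphi$, with \emph{slopes}
$s_j$. We have $s_1\ge\dots\ge s_l\ge0$, for if $s_{j+1}>s_j$ then $U_{j+1}$
would have been a better choice than $U_j$. Also $\sum s_jv_j=\varphi(V)$.

By \emph{summation by parts} we mean the following fact. If
$c_1\ge\dots\ge c_l\ge0$, and $\sum_{j\le k}p_j\le\sum_{j\le k}q_j$ for all
$k$, then $\sum c_jp_j\le\sum c_jq_j$.

\begin{lemma}\label{one}
For a steepest flag of $\varphi_A$, with slopes $s_j$, and for any system $B$,
we have $\dim(A*B)_j\le s_j\dim B_j$.
\end{lemma}

\begin{proof}
By \eqref{graded} it suffices to show that $\dim A*B\le s\dim B$ whenever
$\varphi_A(U)\le s\dim U$ for all $U$. Fix a basis $e_1,e_2,\dots$ of $N$. For
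a vector space $E$ and a subspace $C\subset E\otimes N$, let $C^t\subset E$ be
the space of coefficients of $e_t$ in the elements of
$C\cap(E\otimes\langle e_1,\dots,e_t\rangle)$. Then $\dim C=\sum_t\dim C^t$.
We have $(A\otimes N)^t=A$ and $(B\otimes M)^t=B^t\otimes M$. Hence
$(A*B)^t\subset A\cap(B^t\otimes M)$, and
$$\dim A*B\le\sum_t\varphi_A(B^t)\le s\sum_t\dim B^t=s\dim B. \qedhere$$
\end{proof}

\begin{lemma}\label{two}
Let $\xi,\eta>0$. For a steepest flag of $\xi\varphi_A+\eta\varphi_B$, with
slopes $\lambda_j$, we have $4\xi\eta\dim(A*B)_j\le\lambda_j^2v_j$.
\end{lemma}

\begin{proof}
By \eqref{graded} it suffices to show that
$4\xi\eta\dim A*B\le\lambda^2\dim V$ whenever
$\xi\varphi_A(U)+\eta\varphi_B(U)\le\lambda\dim U$ for all $U$. For this, take
a steepest flag $(U_j)$ of $\varphi_A$ alone, with slopes $s_j$. The hypothesis
for $U=U_k$ reads
$$\sum_{j\le k}\eta\dim B_j\le\sum_{j\le k}(\lambda-\xi s_j)v_j .$$
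Lemma \ref{one} and summation by parts now give
$$\xi\eta\dim A*B\le\sum_j\xi s_j\,\eta\dim B_j
\le\sum_j\xi s_j(\lambda-\xi s_j)v_j\le\frac{\lambda^2}{4}\dim V. \qedhere$$
\end{proof}

\section{Numerical invariants and semistability}

By a \emph{cycle} we mean a finite formal sum $X=\sum X_i$ of varieties. They
may be repeated, and may have different dimensions. The \emph{weight} and the
\emph{mean slope} of $X$ are
$$w(X)=\sum_i(\dim X_i+1)\deg X_i,\qquad \mu(X)=\frac{w(X)}{n+1}.$$
For cycles $X=\sum X_i$ and $Y=\sum Y_j$, let $X*Y$ be the sum, over all pairs
$(i,j)$, of the irreducible components of $X_i\cap Y_j$. Inequalities between
cycles are meant coefficientwise. We identify a closed set with the sum of its
irreducible components. Thus $X\cap Y\le X*Y$ for closed sets $X$ and $Y$.

Let $U\subset V$ be a subspace, with annihilator $W\subset V^*$. Let
$X\not\subset\PP(U)$ be a variety of dimension $a$, and let
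$\Gamma\subset\PP^n\times\PP(V/U)$ be the closure of the graph of the
projection of $X$ from $\PP(U)$. If $H,H'$ are the two hyperplane classes, the
\emph{projective degrees} of this projection are the nonnegative integers
$$g_i(X,U)=H^{a-i}H'^{\,i}\cdot\Gamma,\qquad 0\le i\le a .$$
In particular $g_0(X,U)=\deg X$. We set $g_i(X,U)=0$ if $i>a$ or if
$X\subset\PP(U)$, and we extend $g_i$ additively to cycles.

These numbers can be computed on $\Omega=\PP^n\setminus\PP(U)$. Intersect
$X\cap\Omega$ successively with $i$ general members of $W$, keeping
multiplicities. The closure of the resulting cycle has degree $g_i(X,U)$.
Indeed, $W$ defines a system without base points on $\Gamma$, so the
corresponding intersection on $\Gamma$ is proper and has no component lying
over $\PP(U)$.

We put
$$g_X(U)=\sum_i g_i(X,U),\qquad f_X(U)=w(X)-g_X(U).$$
Then $f_X(0)=0$ and $f_X(U)\le f_X(V)=w(X)$. If $X$ is a finite set, $f_X(U)$
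is the number of its points in $\PP(U)$. If $X=\PP(L)$ is a linear space, then
$f_X(U)=\dim(L\cap U)$.

\begin{definition}\label{slopes}
Let $P$ be the least concave function on $\{0,\dots,n+1\}$ such that
$f_X(U)\le P(\dim U)$ for all $U$. The \emph{slopes} of $X$ are the numbers
$x_i=P(i+1)-P(i)$, for $0\le i\le n$. We call $X$ \emph{semistable} if they are
all equal, that is, if $f_X(U)\le\mu(X)\dim U$ for all $U$.
\end{definition}

Thus $x_0\ge\dots\ge x_n\ge0$ and $\sum x_i=w(X)$. For $\dim U=u$ we have
\begin{equation}\label{partial}
f_X(U)\le x_0+\dots+x_{u-1},\qquad g_X(U)\ge x_u+\dots+x_n .
\end{equation}
A sum of semistable cycles is semistable, and so is a cycle that has a
semistable positive multiple. The next statement is a special case of Mumford's
criterion. It supplies examples, and is not used in the proofs of our bounds.

\begin{proposition}
A Chow semistable variety $X$ is semistable.
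\end{proposition}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $X$, and let $a=\dim X$. Give the
elements of a basis of $V^*$ integer weights $\rho_i\ge0$, and let $m(t)$ be
the least total weight of a monomial basis of $R_t$. By \cite[Theorem 2.9 and
Proposition 2.11]{Mu}, we have $m(t)=e\,t^{a+1}/(a+1)!+O(t^a)$, and Chow
semistability implies $e\le\mu(X)\sum\rho_i$.

Take weight $0$ on a basis of $W$ and weight $1$ on the remaining $\dim U$
coordinates. The monomials of weight at most $t-j$ span $W^jR_{t-j}$, so
$$m(t)=\sum_{j=1}^t\bigl(\dim R_t-\dim W^jR_{t-j}\bigr).$$
If $X\subset\PP(U)$, then $W^jR_{t-j}=0$. Otherwise this space is the piece of
bidegree $(t-j,j)$ of the coordinate ring of $\Gamma$, whose Hilbert polynomial
has leading form
$$\sum_i g_i(X,U)\,\frac{(t-j)^{a-i}j^i}{(a-i)!\,i!}.$$
Summing over $j$, we find in both cases that $e=w(X)-g_X(U)=f_X(U)$.
\end{proof}

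\section{From varieties to systems}

A finitely generated graded $S$-module $Q$ generated in degree $0$ defines a
system on $V$: dualizing the surjection $V^*\otimes Q_0\to Q_1$ gives
$$A(Q)=Q_1^*\subset V\otimes Q_0^* .$$
If $W$ is the annihilator of $U$, then $A(Q)\cap(U\otimes Q_0^*)$ consists of
the linear forms on $Q_1$ that vanish on $WQ_0$. Hence
\begin{equation}\label{dual}
\dim A(Q)-\varphi_{A(Q)}(U)=\dim WQ_0 .
\end{equation}
The relations of degree $1$ in $Q\otimes_SQ'$ are spanned by those coming from
$Q$ and from $Q'$. Hence also
\begin{equation}\label{tensor}
A(Q\otimes_SQ')=A(Q)*A(Q').
\end{equation}

\begin{definition}
The module $Q$ is \emph{admissible} if $Q=H_0(K)$ for a finite complex
$\cdots\to K_1\to K_0$ of graded modules such that
\begin{itemize}
\item[(i)] $K_i$ is a finite sum of copies of $S(-i)$, and
\item[(ii)] the complex of sheaves $\widetilde K$ is exact outside
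$\Supp\widetilde Q$.
\end{itemize}
\end{definition}

A module generated in degree $0$ with a linear resolution is admissible. So is
the tensor product of two admissible modules. To see this, take the tensor
product of the complexes, and recall that a finite exact complex of free
modules is contractible. In particular, if $Q$ is admissible and $\ell$ is a
linear form, then $Q/\ell Q$ is admissible.

Let $[Q]$ be the sum of the irreducible components $Z$ of $\Supp\widetilde Q$,
each counted with the length $m_Z$ of $\widetilde Q$ at its generic point. For
an open set $\Omega\subset\PP^n$, let $[Q]_\Omega$ be the restriction of this
cycle to $\Omega$. The degree of a cycle on $\Omega$ is the sum of the degrees
of the closures of its terms. If $\ell$ is a general member of a space of
linear forms without common zeros in $\Omega$, then
\begin{equation}\label{cut}
[Q/\ell Q]_\Omega\ \ge\ \{\ell=0\}\cdot[Q]_\Omega .
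\end{equation}
Indeed, $\ell$ vanishes on no component of any $Z\cap\Omega$ or
$Z\cap Z'\cap\Omega$. So a component $C$ of $Z\cap\Omega\cap\{\ell=0\}$ lies in
no other component $Z'$. At the generic point of $C$, the length of the
cokernel of $\ell$ minus the length of its kernel is $m_Z$ times the order of
$\ell|_Z$ along $C$, by \cite[Lemma A.2.7]{F}. This gives \eqref{cut}.

The next proof uses a complex that is not exact, as is common in the study of
regularity; compare \cite{GLP} and \cite{Ca}.

\begin{lemma}\label{sections}
Let $Q$ be admissible and let $\Omega\subset\PP^n$ be open. The rank
$\rho(Q,\Omega)$ of the map $Q_0\to H^0(\Omega,\widetilde Q)$ is at least
$\deg[Q]_\Omega$.
\end{lemma}

\begin{proof}
Put $\Sigma=\Supp\widetilde Q$. We use induction on
$\dim(\Sigma\cap\Omega)$, the empty case being trivial. Let $T$ be the set of
isolated points of $\Sigma$ that lie in $\Omega$. The open sets
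$\Omega_1=\PP^n\setminus(\Sigma\setminus T)$ and $\Omega_2=\PP^n\setminus T$
cover $\PP^n$, and $\widetilde K$ is exact on their intersection. The
Mayer--Vietoris sequence for hypercohomology gives
$$\HH^0(\PP^n,\widetilde K)=
\HH^0(\Omega_1,\widetilde K)\oplus\HH^0(\Omega_2,\widetilde K).$$
On $\Omega_1$ the homology of $\widetilde K$ is supported on the finite set
$T$, so the first summand is $\bigoplus_{p\in T}\widetilde Q_p$. Furthermore
$H^0(\widetilde K_0)\to\HH^0(\PP^n,\widetilde K)$ is surjective, because
$H^i(\PP^n,\cO(-i))=0$ for all $i>0$. Therefore every element of
$\bigoplus_{p\in T}\widetilde Q_p$ comes from an element of $Q_0$ whose
associated section is zero on $\Omega_2$.

Let $\ell\in V^*$ be general. It vanishes at no point of $T$, so the elements
just found give the zero section of $\widetilde{Q/\ell Q}$. Since
$(Q/\ell Q)_0=Q_0$, we obtain
$$\rho(Q,\Omega)\ge\sum_{p\in T}\length\widetilde Q_p+\rho(Q/\ell Q,\Omega).$$
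By induction and \eqref{cut}, the last term is at least the degree of the part
of $[Q]_\Omega$ of positive dimension.
\end{proof}

\begin{proposition}\label{lower}
Let $Q$ be admissible, and let $U\subset V$ have annihilator $W$. Then
$\dim WQ_0\ge g_{[Q]}(U)$.
\end{proposition}

\begin{proof}
We may assume $W\ne0$. Put $\Omega=\PP^n\setminus\PP(U)$. As in the algorithm
of St\"uckrad and Vogel \cite{SV}, we cut by one form at a time. Choose
successively general $\ell_0,\dots,\ell_n\in W$, and put
$Q^i=Q/(\ell_0,\dots,\ell_{i-1})Q$. These modules are admissible. By
\eqref{cut} and the description of $g_i$ in section 3, we have
$\deg[Q^i]_\Omega\ge g_i([Q],U)$.

The form $\ell_i$ vanishes at no associated point of $\widetilde{Q^i}$ in
$\Omega$. So multiplication by $\ell_i$ is injective on
$H^0(\Omega,\widetilde{Q^i})$, and the rank of $\ell_i\colon Q_0\to(Q^i)_1$ is
at least $\rho(Q^i,\Omega)$. By Lemma \ref{sections} it is at least
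$g_i([Q],U)$. This rank equals
$$\dim(\ell_0Q_0+\dots+\ell_iQ_0)-\dim(\ell_0Q_0+\dots+\ell_{i-1}Q_0),$$
and the result follows by summing over $i$.
\end{proof}

For $U=0$ the proposition says that $\dim Q_1\ge w([Q])$. Equality holds for
the module of sections of an Ulrich sheaf \cite{ES1}. We need only approximate
equality, which is available in positive characteristic. The construction that
follows is, up to a twist, that of \cite{Ma} and \cite[\S2]{IMW}, and it uses
bundles introduced by Eisenbud and Schreyer \cite{ES2}. We give the proof
because we need a resolution that is exactly linear.

\begin{proposition}\label{ulrich}
{\rm(Characteristic $p>0$.)} Let $X$ be a variety and let $\eps>0$. There is an
admissible module $F$ such that $\widetilde F$ is an $\cO_X$-module of some
rank $r>0$, and $\dim F_1\le r(w(X)+\eps)$.
\end{proposition}

\begin{proof}
Let $a=\dim X$ and $d=\deg X$. If $a=0$, take the coordinate ring of $X$.
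Otherwise let $\pi\colon X\to\PP^a$ be a finite linear projection, and let
$\sigma\colon(\PP^1)^a\to\PP^a$ be the quotient by the symmetric group. The map
$\sigma$ is finite and flat of degree $a!$, and
$\sigma^*\cO(1)=\cO(1,\dots,1)$. The coherent sheaf $\cE=\sigma^*\pi_*\cO_X$
has rank $d$. Choose a resolution of $\cE$, possibly infinite, by finite sums
of line bundles $\cO(-m,\dots,-m)$. Let $c$ be an integer at least as large as
every $m$ occurring in its first $a+1$ terms.

For $q=p^e$, let $\Phi\colon X\to X$ be the $e$-th power of the absolute
Frobenius, and put
$$\cF=\Phi_*\pi^*\sigma_*\cO(q+c,\,2q+c,\,\dots,\,aq+c).$$
The ground field is perfect, so $\cF$ is coherent of rank $r=a!\,q^a$. By the
projection formula,
$$h^i(\cF(t))=h^i\bigl(\cE((t+1)q+c,\dots,(t+a)q+c)\bigr).$$
Take $t=-i$ with $i\ge1$. After this twist, each line bundle in the first $a+1$
terms of the resolution has negative degree on at most $i-1$ of the factors. By
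the K\"unneth formula it has no cohomology in degrees $\ge i$. Hence
$H^i(\cF(-i))=0$, that is, $\cF$ is $0$-regular.

The module $F=\bigoplus_{t\ge0}H^0(\cF(t))$ therefore has regularity $0$, and
it vanishes in negative degrees. So it is generated in degree $0$ and has a
linear resolution \cite[Chapter 4]{E}. Finally, by asymptotic Riemann--Roch,
$$\dim F_1=\chi\bigl(\cE(2q+c,\dots,(a+1)q+c)\bigr)
=d\,(a+1)!\,q^a+O(q^{a-1}).$$
Thus $\dim F_1/r$ tends to $(a+1)d=w(X)$ as $q\to\infty$.
\end{proof}

\begin{corollary}\label{model}
{\rm(Characteristic $p>0$.)} Fix $\eps>0$. To each nonzero cycle $X$ one can
attach a nonzero system $A$ and an integer $r>0$ such that, for all
$U\subset V$,
\begin{equation}\label{up}
\varphi_A(U)\le r\,(f_X(U)+\eps).
\end{equation}
Moreover, if $B$ and $r'$ are attached to $Y$, then for all $U\subset V$,
\begin{equation}\label{down}
\dim A*B-\varphi_{A*B}(U)\ge rr'\,g_{X*Y}(U).
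\end{equation}
\end{corollary}

\begin{proof}
Write $X=\sum X_i$, and choose modules $F^{(i)}$ for the $X_i$ by Proposition
\ref{ulrich}, with errors adding up to $\eps$. Replacing each by a direct sum
of copies of itself, we may assume that all have the same rank $r$. Put
$A=A(\bigoplus F^{(i)})$. Then $\dim A\le r(w(X)+\eps)$. By \eqref{dual} and
Proposition \ref{lower}, applied to each summand, we have
$\dim A-\varphi_A(U)\ge r\,g_X(U)$. This proves \eqref{up}.

Let $G^{(j)}$ be the modules chosen for the $Y_j$. The module
$Q=F^{(i)}\otimes_SG^{(j)}$ is admissible, and its sheaf has support
$X_i\cap Y_j$. By semicontinuity of the fibre dimensions of the two factors,
this sheaf has fibre dimension at least $rr'$ at every point of its support.
Hence $[Q]\ge rr'(X_i*Y_j)$. Now apply Proposition \ref{lower} to each such
$Q$, add the results, and use \eqref{dual} and \eqref{tensor}.
\end{proof}

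\section{Bounds on the intersection of two cycles}

We are ready for the main result.

\begin{theorem}\label{main}
Let $X$, $Y$ and $Z$ be cycles in $\PP^n$ with $Z\le X*Y$. Let $x_i$, $y_i$ and
$z_i$ be their slopes. Then
\begin{itemize}
\item[(a)] $w(Z)\le x_0y_0+\dots+x_ny_n$;
\item[(b)] $\bigl(\sqrt{z_0}+\dots+\sqrt{z_n}\,\bigr)^2\le w(X)\,w(Y)$.
\end{itemize}
In particular, if one of $X$, $Y$, $Z$ is semistable, then
$$\mu(Z)\le\mu(X)\,\mu(Y).$$
\end{theorem}

\begin{proof}
The last statement follows from (a) if $X$ or $Y$ is semistable, and from (b)
if $Z$ is. We may assume that $X$ and $Y$ are nonzero. Suppose first that the
characteristic is positive. Fix $\eps>0$, and take $A,r$ and $B,r'$ as in
Corollary \ref{model}.

\vskip 2mm
(a) Take a steepest flag $(U_j)$ of $\varphi_A$, with slopes $s_j$, and put
$u_j=\dim U_j$. For $u_{j-1}\le i<u_j$ set $a_i=s_j$ and $b_i=\dim B_j/v_j$.
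By \eqref{down} for $U=0$, and by Lemma \ref{one},
$$rr'\,w(Z)\le\dim A*B\le\sum_{i=0}^na_ib_i .$$
Let $(x_i')$ and $(y_i')$ be obtained from $(x_i)$ and $(y_i)$ by adding $\eps$
to the first term. By \eqref{up} and \eqref{partial}, the inequalities
$$\sum_{i<u}a_i\le r\sum_{i<u}x_i',\qquad
\sum_{i<u}b_i\le r'\sum_{i<u}y_i'$$
hold when $u$ is one of the $u_j$. Their left sides are linear between
consecutive $u_j$ and their right sides are concave, so they hold for all $u$.
The sequences $(a_i)$ and $(y_i')$ are nonincreasing and nonnegative. Summing
by parts twice, we get
$$\sum a_ib_i\le r'\sum a_iy_i'\le rr'\sum x_i'y_i'.$$
Thus $w(Z)\le\sum x_i'y_i'$, and we let $\eps$ tend to $0$.

\vskip 2mm
(b) Choose $\xi,\eta>0$ with $4\xi\eta=1/(rr')$ and $\xi\dim A=\eta\dim B$.
This time let $(U_j)$ be a steepest flag of $\xi\varphi_A+\eta\varphi_B$, with
slopes $\lambda_j$, and again put $u_j=\dim U_j$. By \eqref{up} for $U=V$,
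\begin{equation}\label{total}
\sum_j\lambda_jv_j=\sqrt{\frac{\dim A\,\dim B}{rr'}}
\le\sqrt{(w(X)+\eps)(w(Y)+\eps)} .
\end{equation}
Let $t_j$ be the sum of the $z_i$ with $u_{j-1}\le i<u_j$, and put
$\nu_j=\lambda_j+\eps$. By \eqref{partial}, \eqref{down} and Lemma \ref{two},
we have for every $k$
$$\sum_{j>k}t_j\le g_Z(U_k)\le\frac1{rr'}\sum_{j>k}\dim(A*B)_j
\le\sum_{j>k}\nu_j^2v_j .$$
The numbers $1/\nu_j$ are nondecreasing. Summation by parts, in the reverse
order, gives $\sum t_j/\nu_j\le\sum\nu_jv_j$. Since $2\sqrt z\le z/\nu+\nu$ for
$\nu>0$, it follows that
$$\sum_i\sqrt{z_i}\le\frac12\sum_j\Bigl(\frac{t_j}{\nu_j}+\nu_jv_j\Bigr)
\le\sum_j\lambda_jv_j+(n+1)\eps .$$
We conclude by \eqref{total}, letting $\eps$ tend to $0$.

\vskip 2mm
It remains to treat characteristic zero. Spread out the varieties $X_i$, $Y_j$
and the components of the $X_i\cap Y_j$ over a finitely generated subring $R$
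of the ground field. After inverting an element of $R$, all their geometric
fibres are varieties of the original dimensions and degrees, and the components
of each $X_i\cap Y_j$ specialize to distinct components of the intersection.

The function $U\mapsto g_X(U)$ is constructible on the Grassmannians over $R$.
Indeed, on a dense open subset of any integral subscheme of a Grassmannian,
either $X_i$ always lies in $\PP(U)$, or the closures of the graphs form a flat
family and so have constant projective degrees. Noetherian induction gives the
claim. By Chevalley's theorem we may invert another element of $R$ so that, for
each $u$, the minimum of $g_X(U)$ over $\dim U=u$ is the same in all geometric
fibres. We do the same for $Y$ and $Z$. Then the slopes of the three cycles are
the same in all geometric fibres. A closed point of $\operatorname{Spec}R$ has
positive residue characteristic, so the case already proved applies.
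\end{proof}

Taking $Z=T$ gives Theorem \ref{intro}(b). Part (a) of that theorem is
contained in the next statement.

\begin{corollary}\label{hyperplane}
For any closed sets $X,Y\subset\PP^n$ there is a hyperplane $H$ such that the
irreducible components of $X\cap Y$ not contained in $H$ have total degree at
most $w(X)w(Y)/(n+1)$.
\end{corollary}

\begin{proof}
Let $Z=X\cap Y$, and let $m$ be the least value of this total degree as $H$
varies. Then $g_Z(U)\ge g_0(Z,U)\ge m$ for all $U\ne V$. Hence
$$f_Z(U)\le w(Z)-m\,\frac{n+1-\dim U}{n+1}$$
for all $U$. The right side is an affine function of $\dim U$, so it also
bounds the function $P$ of Definition \ref{slopes}. It follows that
$z_n\ge m/(n+1)$. Theorem \ref{main}(b) now gives $(n+1)m\le w(X)w(Y)$.
\end{proof}

\begin{corollary}\label{curve}
Let $X\subset\PP^n$ be an irreducible nondegenerate curve of degree $d_1$. Let
$Y$ be a closed set of pure dimension $b$ and degree $d_2$ that does not
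contain $X$. Then
$$\#(X\cap Y)\le\frac{2(b+1)}{n+1}\,d_1d_2+d_1 .$$
\end{corollary}

\begin{proof}
A hyperplane contains at most $d_1$ points of $X$.
\end{proof}

We turn to the sharpness of these bounds. The first example proves Theorem
\ref{intro}(c).

\begin{example}\label{sharp}
(a) Let $a,b\ge1$ and $n+1=k(a+1)(b+1)$. Write $V$ as a sum of $k$ copies of
$E\otimes E'$, where $\dim E=a+1$ and $\dim E'=b+1$. Choose $e\ge a+1$ points
$p_i\in\PP(E)$ and $e'\ge b+1$ points $q_j\in\PP(E')$, in linear general
position. Let $X$ be the union of the spaces $\PP(E\otimes q_j)$, taken in all
$k$ summands. Let $Y$ be the union of the spaces $\PP(p_i\otimes E')$, again in
all $k$ summands. Then $d_1=ke'$ and $d_2=ke$, and $T=X\cap Y$ consists of the
points $p_i\otimes q_j$. Therefore
$$\#T=kee'=\frac{(a+1)(b+1)}{n+1}\,d_1d_2 .$$

If $V=\bigoplus L_i$, the cycle $\sum\PP(L_i)$ is semistable, because
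$\sum\dim(L_i\cap U)\le\dim U$. Any $b+1$ of the $q_j$ give a subcycle of $X$
of this kind. The sum of all these subcycles is a multiple of $X$, so $X$ is
semistable. The same argument applies to $Y$. It applies to $T$ if we choose
$a+1$ of the $p_i$ and $b+1$ of the $q_j$.

\vskip 2mm
(b) For cycles no divisibility is needed. Suppose $n+1\ge(a+1)(b+1)$, and index
the coordinate points by $\ZZ/(n+1)$. Let $X_i$ be spanned by the points
$i,i+1,\dots,i+a$, and let $Y_j$ be spanned by the points
$j,j+(a+1),\dots,j+b(a+1)$. Put $X=\sum X_i$ and $Y=\sum Y_j$. Each
$X_i\cap Y_j$ has at most one point, and $Z=X*Y$ is $(a+1)(b+1)$ times the sum
of the coordinate points. So $Z$ is semistable of dimension zero, and
$\mu(Z)=\mu(X)\mu(Y)$.

\vskip 2mm
(c) When $a=b$ and $n+1=(a+1)^2$, the constant in Theorem \ref{intro}(a) cannot
be lowered even for smooth irreducible varieties. Let $k\ge2$, with $k^2-1$
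nonzero in the ground field, and let $\theta\colon\PP^a\to\PP^a$ raise each
coordinate to the $k$-th power. In the Segre variety
$\PP^a\times\PP^a\subset\PP^n$ take
$$X=\{(p,\theta(p))\},\qquad Y=\{(\theta(q),q)\}.$$
Both have degree $(k+1)^a$. Their intersection is identified with the finite
set of fixed points of $\theta^2$. It contains the grid of $(k^2-1)^a$ points
whose affine coordinates are $(k^2-1)$-th roots of unity. A hyperplane of
$\PP^n$ restricts to a nonzero form of degree $k+1$ on $X\cong\PP^a$. By the
Schwartz--Zippel lemma it contains at most $(k+1)(k^2-1)^{a-1}$ points of the
grid. So as $k\to\infty$, every hyperplane misses $(1-o(1))d_1d_2$ points of
$X\cap Y$.
\end{example}

\begin{example}\label{scrolls}
In Theorem \ref{intro}(b), semistability cannot be replaced by the condition
that $X$ and $Y$ be irreducible and nondegenerate. Let $a,b\ge2$ and $n>a+b$.
In a plane $\Pi$ take rational curves $C_1,C_2$ of degree $k\ge2$ that meet in
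$k^2$ distinct points. In a complementary $\PP^{n-3}$ take a nondegenerate
rational normal scroll, possibly a cone, of dimension $a-1$. Denote its rulings
by $R_t$, for $t\in\PP^1$. Let $X$ be the union of the spans of $C_1(t)$ and
$R_t$, where $t\mapsto C_1(t)$ is the normalization of $C_1$. Then $X$ is a
nondegenerate variety of dimension $a$ and degree at most $k+n$, and
$X\cap\Pi=C_1$. Construct $Y$, of dimension $b$, from $C_2$ in the same way.

The projectivities that fix $\Pi$ pointwise act transitively on
$\PP^n\setminus\Pi$. Since $a+b<n$, a general one moves $Y\setminus\Pi$ off
$X$. After this move, $X\cap Y$ consists of exactly $k^2=(1-o(1))d_1d_2$
points.
\end{example}

\section{Varieties with many incidences}

Consider $m$ curves in a complex affine space, each parametrized by polynomials
of degree at most $\delta$. Suppose that each has $k$ incidences with the
others, of which at most $k/(2\delta)$ occur at any one point. It is proved in
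\cite{DGOS} that the curves then span a space of dimension at most
$2(\delta+1)^4m/k$. Our method applies to arbitrary varieties.

\begin{theorem}\label{incidence}
Let $X_1,\dots,X_m$ be varieties that span $\PP^n$, with $w(X_i)\le w$ for all
$i$, and let $\kappa>0$. Suppose that for each $i$ and each hyperplane
$H\not\supset X_i$, the terms of $\sum_{j\ne i}X_i*X_j$ not contained in $H$
have total degree at least $\kappa$. Then
$$n+1\le w^2m/\kappa .$$
\end{theorem}

\begin{proof}
The hypotheses are constructible conditions. So, as in the proof of Theorem
\ref{main}, we may assume that the characteristic is positive. Fix $\eps>0$,
and attach $A,r$ to $X=\sum X_i$ by Corollary \ref{model}. Take a steepest flag
$U_0\subset\dots\subset U_l$ of $\varphi_A$, and put $U=U_{l-1}$. The last
slope is the smallest, so $s_l\le\dim A/(n+1)$.

Let $Y$ be the sum of those $X_i$ that are not contained in $\PP(U)$, and let
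$m'$ be their number. Since the $X_i$ span $\PP^n$, we have $m'\ge1$. A general
hyperplane through $\PP(U)$ contains no term of $Y$, so the hypothesis gives
$g_{X*Y}(U)\ge\kappa m'$. Attach $B,r'$ to $Y$. By \eqref{down}, Lemma
\ref{one} and \eqref{up},
$$rr'\kappa m'\le\dim(A*B)_l\le s_l\dim B
\le rr'\,\frac{(mw+\eps)(m'w+\eps)}{n+1}.$$
Hence $(n+1)\kappa\le(mw+\eps)(w+\eps)$ for every $\eps>0$.
\end{proof}

By an \emph{incidence} of a curve $X_i$ we mean a pair $(j,p)$ with $j\ne i$
and $p\in X_i\cap X_j$.

\begin{corollary}
Let $X_1,\dots,X_m$ be distinct irreducible curves of degree at most $\delta$
that span $\PP^n$. Suppose that each has a set of $k\ge1$ incidences, of which
at most $k/(2\delta)$ occur at any one point. Then $n+1\le8\delta^2m/k$.
\end{corollary}

\begin{proof}
A hyperplane that does not contain $X_i$ meets it in at most $\delta$ points.
So Theorem \ref{incidence} applies with $\kappa=k/2$ and $w=2\delta$.
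\end{proof}

\begin{example}
The exponent of $\delta$ is optimal. Embed $\PP^1\times\PP^1$ by
$\cO(\delta,\delta)$, and take $k\ge2\delta$ curves from each ruling. Then
$m=2k$ and $n+1=(\delta+1)^2$, while the corollary gives $n+1\le16\delta^2$.
For complex lines, \cite{DGOS} has the better bound $n+1\le4m/(k+2)$.
\end{example}

\section{Open problems}

The constant in Theorem \ref{intro}(b) is optimal whenever $(a+1)(b+1)$ divides
$n+1$. For large $n$, we know the best constant in Theorem \ref{intro}(a) only
up to a factor that is independent of $n$. To see this, let $X_0\subset\PP(E)$
be a variety of dimension $a$ and minimal degree $e$, so that $\dim E=a+e$.
Consider the Segre embedding of $\PP(E)\times\PP^b$, for which
$n+1=(a+e)(b+1)$. Let $X$ be a union of $k$ general fibres $X_0\times\{q\}$.
Let $Y$ be a union of $k$ general fibres $\{p\}\times\PP^b$, with $p\in X_0$.
They meet in $k^2=d_1d_2/e$ points, and only $O(k)$ of these lie in any one
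hyperplane. So the best constant is at least $1/e>(b+1)/(n+1)$.

\begin{problem}
Find the best constant in Theorem \ref{intro}(a). In particular, can the factor
$2(b+1)/(n+1)$ in Corollary \ref{curve} be replaced by one that is asymptotic
to $(b+1)/n$, for every $b$?
\end{problem}

\begin{problem}
Does Theorem \ref{main} remain true if each component of $X_i\cap Y_j$ is
counted with the Samuel multiplicity of the ideal of the diagonal in
$X_i\times Y_j$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ca} G. Caviglia, \emph{Bounds on the Castelnuovo--Mumford regularity
of tensor products}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1949--1957.

\bibitem{CFF} L. Chiantini, {\L}. Farnik, G. Favacchio, B. Harbourne,
J. Migliore, T. Szemberg and J. Szpond, \emph{Intersection of curves in
projective 4 space}, arXiv:2511.15801.

\bibitem{D} S. Diaz, \emph{Space curves that intersect often}, Pacific J. Math.
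\textbf{123} (1986), 263--267.

\bibitem{DGOS} Z. Dvir, A. Garg, R. Oliveira and J. Solymosi, \emph{Rank bounds
for design matrices with block entries and geometric applications}, Discrete
Analysis 2018:5.

\bibitem{E} D. Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in
Mathematics 229, Springer, 2005.

\bibitem{ES1} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms
via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{ES2} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded
modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22}
(2009), 859--888.

\bibitem{F} W. Fulton, \emph{Intersection theory}, second edition, Springer,
1998.

\bibitem{G} S. Giuffrida, \emph{On the intersection of two curves in $\PP^3$},
Boll. Un. Mat. Ital. D (6) \textbf{5} (1986), 31--41.

\bibitem{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of
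Castelnuovo, and the equations defining space curves}, Invent. Math.
\textbf{72} (1983), 491--506.

\bibitem{IMW} S. B. Iyengar, L. Ma and M. E. Walker, \emph{Lim Ulrich sequences
and Boij--S\"oderberg cones}, arXiv:2209.03498.

\bibitem{Ma} L. Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, Invent.
Math. \textbf{231} (2023), 407--429.

\bibitem{Mu} D. Mumford, \emph{Stability of projective varieties}, Enseign.
Math. (2) \textbf{23} (1977), 39--110.

\bibitem{SV} J. St\"uckrad and W. Vogel, \emph{An algebraic approach to the
intersection theory}, Queen's Papers in Pure and Appl. Math. \textbf{61}
(1982), 1--32.

\end{thebibliography}

\end{document}
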